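\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{\bf Sharp Degree Thresholds for Fair Allocation\\ under Conflict Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph of maximum degree $\Delta$ are to be divided among $\ell$ agents with a common additive valuation, so that each agent receives an independent set. Haviv showed, via strong colorability, that EF1 allocations (for monotone valuations) and EF[1,1] allocations (for arbitrary valuations) exist when $\ell\ge 3\Delta-1$. We determine both thresholds exactly, for every $\Delta$. EF1 allocations exist whenever $\ell\ge\lceil 3\Delta/2\rceil$, and EF[1,1] allocations exist whenever $\ell\ge 2\Delta$. Known examples show that neither bound can be lowered. The first result is a sharp vertex-weighted analogue of the Hajnal--Szemer\'edi theorem, and goes beyond what the strong $2\Delta$-colorability conjecture would give. For goods, the EF1 allocation can also be chosen to maximize the value of the worst bundle.
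\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph of maximum degree at most $\Delta$, where $\Delta\ge1$ is an integer. Let $w\colon V\to\mathbb R$, and write $w(A)=\sum_{v\in A}w(v)$. An \emph{$\ell$-coloring} is a partition $(A_1,\dots,A_\ell)$ of $V$ into independent sets, possibly empty, called \emph{classes}. This is the same as a complete feasible allocation to $\ell$ agents with conflict graph $G$ \cite{HH}. Put
\[
\lo(A)=\min_{S\subseteq A,\ |S|\le1}w(A\setminus S),\qquad
\hi(A)=\max_{S\subseteq A,\ |S|\le1}w(A\setminus S).
\]
A coloring is \emph{EF[1,1]} (envy-free up to one item from each side) if $\lo(A_j)\le\hi(A_i)$ for all $i,j$. This property is unchanged when $w$ is replaced by $-w$. When $w\ge0$ or $w\le0$, it is called \emph{EF1}. For $w\ge 0$ it says that each class, after losing its heaviest vertex, weighs no more than any other class.

\subsection*{Previous results}

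For unit weights, the Hajnal--Szemer\'edi theorem \cite{HS} gives an EF1 coloring for every $\ell\ge\Delta+1$. Hummel and Hetland \cite{HH} showed that this fails for general nonnegative weights.

\paragraph{Lower bounds.}
Barman and Viswanathan \cite{BV} showed, for odd $\Delta\ge3$, that EF1 colorings need not exist when $\ell<3\Delta/2$. Markakis and Samaris \cite{MS} gave examples for all $\Delta<\ell<3\Delta/2$. Haviv \cite[Proposition 5.3]{Haviv} showed that EF[1,1] colorings need not exist when $\ell<2\Delta$.

\paragraph{Upper bounds.}
Haviv \cite{Haviv} proved that EF1 and EF[1,1] colorings exist whenever $\ell$ is at least the strong chromatic number of $G$. By a theorem of Haxell \cite{Hax04}, he deduced that $\ell\ge3\Delta-1$ suffices. Haxell's later bound \cite{Hax08} improves this to $\ell\ge(11/4+o(1))\Delta$ as $\Delta\to\infty$. To our knowledge, these are the best previous bounds for general graphs and weights. As Haviv notes, the strong $2\Delta$-colorability conjecture \cite{ABZ} would give $\ell\ge2\Delta$.

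Better bounds were known when there are few vertices. For $|V|=O(\Delta)$, the bound $(2+o(1))\Delta$ follows from \cite{LS}. For $|V|\le2\ell$ and nonnegative weights, $\ell\ge3\Delta/2$ suffices, even when the agents have different additive valuations \cite{MS}.

\subsection*{New results}

We close both gaps.

\begin{theorem}\label{thm:EF1}
Let $G$ have maximum degree at most $\Delta$, let $w\ge0$, and let $\ell\ge3\Delta/2$. Let $T$ be the maximum of $\min_i w(A_i)$ over all $\ell$-colorings of $G$. Then $G$ has an $\ell$-coloring with
\[
\lo(A_i)\le T\le w(A_i)\qquad\text{for all }i.
\]
In particular, $G$ has an EF1 $\ell$-coloring for every $w\ge0$ and, by negation, for every $w\le0$.
\end{theorem}

\begin{theorem}\label{thm:EF11}
Let $G$ have maximum degree at most $\Delta$, and let $\ell\ge2\Delta$. Then $G$ has an EF[1,1] $\ell$-coloring for every $w\colon V\to\mathbb R$.
\end{theorem}

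\begin{center}
\begin{tabular}{llcc}
\toprule
 & Previously sufficient & Necessary & Sufficient (this paper)\\
\midrule
EF1 & $3\Delta-1$, \ $(11/4+o(1))\Delta$ & $\lceil3\Delta/2\rceil$ & $\lceil3\Delta/2\rceil$\\
EF[1,1] & $3\Delta-1$, \ $(11/4+o(1))\Delta$ & $2\Delta$ & $2\Delta$\\
\bottomrule
\end{tabular}
\end{center}

The proofs are self-contained. Section~\ref{sec:sharp} recalls the examples showing that both theorems fail for every smaller $\ell$.

Two parts of \cite{Haviv} are not superseded. We do not improve its bound for the ordinal notion SD-EF1, which is shown there to be equivalent to a strong coloring problem. Also, our two theorems are existential, whereas \cite{Haviv} gives polynomial-time algorithms for $\ell\ge(3+\varepsilon)\Delta$. Our only algorithmic result is a pseudo-polynomial algorithm for EF1 when $\ell\ge2\Delta$ (Proposition~\ref{prop:algo}).

\paragraph{Ideas from earlier work.}
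Improving a partial allocation by means of minimal envied sets comes from \cite{CKMS}, and is used for colorings in \cite{BV}. Looking for a vertex with two nonadjacent ``solo'' neighbors comes from Kierstead and Kostochka's proof of the Hajnal--Szemer\'edi theorem \cite{KK}. Our essential vertices are modeled on the vertices covered by every maximum matching in Gallai--Edmonds theory. The main new tools are Lemmas~\ref{lem:peel} and~\ref{lem:exchange}, which allow solo neighbors to be used with arbitrary weights.

\paragraph{Notation.}
We write $A+v$ for $A\cup\{v\}$, $A-v$ for $A\setminus\{v\}$, and $N(v)$ for the neighborhood of $v$. When $\ell>\Delta$, any $\ell$ disjoint independent sets extend greedily to an $\ell$-coloring. We use the following double count several times. If $\pi\ge0$ is a function on a set $D$, and each vertex of $D$ has at most $k$ neighbors in a set $Y$, then
\begin{equation}\label{eq:dc}
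\sum_{v\in Y}\pi(N(v)\cap D)\le k\,\pi(D).
\end{equation}

\section{Warm-up: EF1 with $2\Delta$ agents}

This section is not needed later, but it shows the basic exchange.

\begin{proposition}\label{prop:algo}
If $\ell\ge2\Delta$ and the weights are nonnegative integers, then an EF1 $\ell$-coloring can be found in time polynomial in $|V|$, $\ell$ and $w(V)$.
\end{proposition}

\begin{proof}
We maintain $\ell$ disjoint independent classes, initially empty. Let $C$ be a lightest class and let $\tau=w(C)$. The invariant is that $\lo(A)\le\tau$ for every class $A$. While some vertex $u$ is uncolored, we make one of two steps.

(i) If some class $B$ contains no neighbor of $u$ and $\lo(B+u)\le\tau$, add $u$ to $B$.

(ii) Otherwise, at least $\ell-\Delta\ge\Delta$ classes $B$ contain no neighbor of $u$, and all of them satisfy $\lo(B+u)>\tau$. In particular each has $w(B)>\tau$, so their union weighs more than $\Delta w(C)$. By \eqref{eq:dc}, some vertex $v$ in such a class $B$ has $w(v)>w(N(v)\cap C)$. The sets $(C\setminus N(v))+v$ and $B+u-v$ are independent and weigh more than $\tau$. Take an inclusion-minimal subset of weight more than $\tau$ in each of them, and use these subsets in place of $C$ and $B$.

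Both steps preserve the invariant. Step (ii) increases $\tau$, or keeps $\tau$ and reduces the number of lightest classes. Step (i) never reverses this progress. Since $\tau\le w(V)/\ell$, there are at most $w(V)+\ell$ steps of type (ii). There are at most $|V|$ consecutive steps of type (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:EF1}}

\subsection{Setup}

Note that $\ell>\Delta$. If $|V|<\ell$, then $T=0$ and we give every vertex its own class. So assume $|V|\ge\ell$.

There are finitely many colorings, and $T$ depends continuously on $w$. Hence the set of weight functions for which the theorem holds is closed. We may therefore assume that all weights are positive and that distinct subsets of $V$ have distinct weights. Extending $\ell$ singletons to a coloring shows that $T>0$. The number $T$ stays fixed throughout this section.

Call a set $A\subseteq V$ \emph{heavy} if $w(A)>T$. The next two definitions refer to a graph $H$ with $V(H)\subseteq V$, which need not be a subgraph of $G$.
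\begin{itemize}
\item A set $A$ is \emph{fair} if it is independent and heavy, and $A-x$ is not heavy for some $x\in A$.
\item A \emph{$c$-packing in $U$} is a family of $c$ pairwise disjoint heavy independent subsets of $U$. It need not cover $U$.
\end{itemize}
By the definition of $T$ and greedy extension,
\begin{equation}\label{eq:nopack}
\text{$G$ has no $\ell$-packing.}
\end{equation}
In a coloring attaining $T$, exactly one class has weight $T$, and the others are heavy. Fix that class $C$. Thus $w(C)=T$, and $V\setminus C$ contains an $(\ell-1)$-packing of $G$. It suffices to partition $V\setminus C$ into $\ell-1$ fair sets of $G$.

\subsection{Peeling}

Fix a graph $H$ as above. A \emph{state} is a pair $(U,c)$ such that $U\subseteq V(H)$ contains a $c$-packing. A vertex $e$ is \emph{essential} for this state if every $c$-packing in $U$ uses $e$. A \emph{candidate} for $e$ is a set that contains $e$ and is a member of some $c$-packing in $U$.

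\emph{Peeling} is the following procedure. While the current state $(U,c)$ has an essential vertex, choose such a vertex $e$ and a candidate $D$ for it, and pass to the state $(U\setminus D,c-1)$. A state with $c=0$ has no essential vertex, so the procedure stops.

\begin{lemma}\label{lem:peel}
Suppose that peeling stops at $(F,b)$.
\begin{enumerate}
\item[(a)] For every vertex $v$, the set $F-v$ contains a $b$-packing.
\end{enumerate}
Let $D$ be a peeled set, chosen at the state $(U,c)$ for the essential vertex $e$.
\begin{enumerate}
\item[(b)] The set $D$ is fair.
\item[(c)] If $D$ is an inclusion-maximal candidate, then every vertex of $F$ has a neighbor in $D$.
\item[(d)] Suppose that $D$ is a candidate of maximum weight. Define
\[
\pi(e)=T-w(D-e),\qquad \pi(x)=w(x)\quad(x\in D-e).
\]
Then $0\le\pi\le w$ on $D$, $\pi(D)=T$, and $w(v)\le\pi(N_H(v)\cap D)$ for every $v\in F$.
\end{enumerate}
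\end{lemma}

\begin{proof}
Part (a) holds because $(F,b)$ is a state with no essential vertex. If $D-e$ were heavy, it could replace $D$ in a $c$-packing, and $e$ would not be essential. This proves (b).

Let $v\in F$. The sets peeled after $D$, together with a $b$-packing in $F-v$, form a $(c-1)$-packing in $U\setminus(D+v)$. Any heavy independent subset of $D+v$ completes this family to a $c$-packing in $U$. Hence
\begin{equation}\label{eq:cand}
\text{every heavy independent subset of $D+v$ contains $e$ and is a candidate for $e$.}
\end{equation}
If $v$ had no neighbor in $D$, then $D+v$ would be a candidate. This proves (c).

In (d), we have $0\le\pi(e)<w(e)$ because $D$ is heavy and $D-e$ is not. Clearly $\pi(D)=T$. Put $Z=N_H(v)\cap D$, and suppose that $w(v)>\pi(Z)$. The set $D'=(D\setminus Z)+v$ is independent. If $e\notin Z$, then $w(D')>w(D)$, so by \eqref{eq:cand} $D'$ is a candidate heavier than $D$. If $e\in Z$, then $w(D')=\pi(D\setminus Z)+w(v)>T$ and $e\notin D'$, contrary to \eqref{eq:cand}.
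\end{proof}

\subsection{An exchange lemma}

The next lemma lets us remove one vertex $q$ from a packing while keeping another vertex $p$ away from a prescribed set.

\begin{lemma}\label{lem:exchange}
Let $H$ be a graph on $F\subseteq V$ of maximum degree at most $d$, and let $b\ge2d+1$. Suppose that $F$ cannot be partitioned into $b$ fair sets. Let $p\in F$ be such that $F-p$ contains a $b$-packing. Let $X\subseteq F-p$ satisfy $|X|<2(b-d)$, and let $q\in X$.

Then $F-q$ contains a $b$-packing in which the member containing $p$, if there is one, is disjoint from $X$.
\end{lemma}

\begin{proof}
Obtain $H'$ from $H$ by adding all missing edges between $p$ and $X$. We need a $b$-packing of $H'$ that avoids $q$. Suppose there is none. Since $H'-p=H-p$, the pair $(F,b)$ is a state for $H'$, and $q$ is essential for it.

Peel in $H'$ from $(F,b)$, taking $q$ as the first essential vertex. At every step use the following rule:
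\begin{quote}
Choose a candidate containing $p$ if there is one. Subject to this, choose a candidate of maximum weight.
\end{quote}
Let $(R,s)$ be the final state, and let $D_1,\dots,D_{b-s}$ be the peeled sets, in order. Weights are positive, so each $D_i$ is an inclusion-maximal candidate. Since $pq$ is an edge of $H'$, no candidate for $q$ contains $p$. So $p\notin D_1$, and $D_1$ has maximum weight among all candidates for $q$. By Lemma~\ref{lem:peel}(a), the set $R-p$ contains an $s$-packing.

\medskip\noindent\emph{Case 1: $R-p\ne\emptyset$.}
Then $w(R-p)>sT$; for $s=0$ this holds because weights are positive. Each vertex of $D_1$ has at most $d$ neighbors in $R-p$ in the graph $H'$. Lemma~\ref{lem:peel}(d) and \eqref{eq:dc} give $w(R-p)\le dT$. Hence $s\le d-1$.

A vertex of $R-p$ has degree at most $d+1$ in $H'$. By Lemma~\ref{lem:peel}(c), it has a neighbor in every $D_i$. Hence $b-s\le d+1$. Adding the two bounds gives $b\le2d$, a contradiction.

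\medskip\noindent\emph{Case 2: $R-p=\emptyset$.}
Then $s=0$. The sets $D_1,\dots,D_b$ are fair in $H'$, and hence in $H$. By hypothesis they do not cover $F$, so $R=\{p\}$.

At least $b-d$ of these sets contain no $H$-neighbor of $p$. By Lemma~\ref{lem:peel}(c), each such set contains an $H'$-neighbor of $p$, and so meets $X$. As $|X|<2(b-d)$, one of them, say $D_i$, contains exactly one vertex $x$ of $X$.

The set $D_i+p$ is heavy and is independent in $H$. It is not fair in $H$, since otherwise $F$ would be partitioned into $b$ fair sets. Therefore $D'=D_i+p-x$ is heavy. It is also independent in $H'$. So $D',D_{i+1},\dots,D_b$ is a packing for the state at which $D_i$ was chosen. This packing must use the essential vertex of that step. That vertex lies in $D_i$, and so it must lie in $D'$. Thus $D'$ is a candidate containing $p$, while $p\notin D_i$. This contradicts the rule.
\end{proof}

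\subsection{The set left after peeling}

Now peel in $G$ from the state $(V\setminus C,\ell-1)$, always choosing a candidate of maximum weight. Let $(F,b)$ be the final state. All peeled sets are fair. So if $F$ can be partitioned into $b$ fair sets, the theorem follows. This includes the case $F=\emptyset$, in which $b=0$.

\emph{Assume from now on that $F$ has no such partition.} In particular $F\ne\emptyset$. We shall derive a contradiction.

Let $\cD$ consist of $C$ and all the peeled sets. Put $a=|\cD|=\ell-b$ and $W=V\setminus F$, so that $\cD$ partitions $W$. Define $\pi$ on each peeled set as in Lemma~\ref{lem:peel}(d), and put $\pi=w$ on $C$. Then $0\le\pi\le w$ on $W$, each $D\in\cD$ has $\pi(D)=T$, and $\pi(W)=aT$. Moreover,
\begin{equation}\label{eq:block}
w(v)\le\pi(N(v)\cap D)\qquad\text{for all }v\in F,\ D\in\cD.
\end{equation}
For peeled sets this is Lemma~\ref{lem:peel}(d). If it failed for $D=C$, then $(C\setminus N(v))+v$, the peeled sets, and a $b$-packing in $F-v$ would form an $\ell$-packing, contrary to \eqref{eq:nopack}.

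By \eqref{eq:block}, every vertex of $F$ has a neighbor in each member of $\cD$. Hence
\[
d:=\Delta-a\ge0,
\]
and $G[F]$ has maximum degree at most $d$. Since $b-d=\ell-\Delta$, we have
\begin{equation}\label{eq:b}
b\ge\Delta/2+d.
\end{equation}
In particular $b\ge1$, so $w(F)>bT$. On the other hand, \eqref{eq:block} with $D=C$ and \eqref{eq:dc} give $w(F)\le\Delta T$. Thus $b\le\Delta-1$. Together with \eqref{eq:b}, this yields
\begin{equation}\label{eq:params}
\Delta\ge2d+2,\qquad b\ge2d+1,\qquad 2(b-d)\ge\Delta.
\end{equation}

For $z\in D\in\cD$, define the set of \emph{solo neighbors} of $z$ by
\[
S_z=\{v\in F: N(v)\cap D=\{z\}\}.
\]
By \eqref{eq:block}, every $v\in S_z$ has $w(v)\le\pi(z)$. The exchange lemma extends this bound to pairs.

\begin{lemma}\label{lem:pair}
If $p,q\in S_z$ are distinct and nonadjacent, then $w(p)+w(q)\le\pi(z)$.
\end{lemma}

\begin{proof}
Let $z\in D\in\cD$, and suppose that $w(p)+w(q)>\pi(z)$. The set $D'=D-z+p+q$ is independent. It is heavy, because $w(D')>\pi(D-z)+\pi(z)=T$.

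Apply Lemma~\ref{lem:exchange} to $H=G[F]$ and $X=(N(z)\cap F)-p$. Its hypotheses follow from our assumption on $F$, Lemma~\ref{lem:peel}(a), \eqref{eq:params}, and $|X|\le\Delta-1$. We obtain a $b$-packing in $F-q$ in which the member $B$ containing $p$, if it exists, contains no other neighbor of $z$.

If $B$ exists, replace it by $B'=B-p+z$. This set is independent, and it is heavy since $w(z)\ge\pi(z)\ge w(p)$. Whether or not $B$ exists, we now have a $b$-packing $\cB$ in $F-p-q+z$. Its members are disjoint from $D'$ and from all members of $\cD$ other than $D$.

If $D=C$, then $D'$, the peeled sets, and $\cB$ form an $\ell$-packing, contrary to \eqref{eq:nopack}.

So $D$ was peeled at some state $(U,c)$ for an essential vertex $e$. The set $D'$, the sets peeled after $D$, and $\cB$ form a $c$-packing in $U$. If $z\ne e$, then $e\in D'$ and $\pi(z)=w(z)$, so $D'$ is a candidate heavier than $D$. If $z=e$, then this packing must use $z$. So $B'$ exists and is a candidate for $e$, and
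\[
w(B')>T-w(p)+w(e)\ge T-\pi(e)+w(e)=w(D).
\]
Both cases contradict the choice of $D$.
\end{proof}

\subsection{Two counts}

Put $r=\Delta-2d=a-d$. By \eqref{eq:params}, $r\ge2$. For $v\in F$, let $d_F(v)$ be its degree in $G[F]$, and let $m(v)$ be the number of $z\in W$ with $v\in S_z$. The vertex $v$ has exactly one neighbor in $m(v)$ members of $\cD$, and at least two in each of the others. So $\Delta\ge d_F(v)+2a-m(v)$, that is,
\begin{equation}\label{eq:m}
m(v)\ge r+d_F(v).
\end{equation}

\paragraph{First count: $d\ge2$.}
We claim that $w(S_z)\le\Delta\pi(z)/2$ for every $z\in W$. As $|S_z|\le\Delta$, this is clear if all vertices of $S_z$ weigh at most $\pi(z)/2$. Otherwise, let $p$ be the heaviest vertex of $S_z$, and write $w(p)=\pi(z)/2+\delta$ with $0<\delta\le\pi(z)/2$. At most $d+1$ vertices of $S_z$ are equal or adjacent to $p$. By Lemma~\ref{lem:pair}, each of the others weighs at most $\pi(z)/2-\delta$. Since $\Delta\ge2d+2$,
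\[
w(S_z)\le(d+1)\Bigl(\frac{\pi(z)}2+\delta\Bigr)+(\Delta-d-1)\Bigl(\frac{\pi(z)}2-\delta\Bigr)\le\frac{\Delta\pi(z)}2,
\]
as claimed. Summing over $z$ and using \eqref{eq:m}, we get
\[
rbT<r\,w(F)\le\sum_{v\in F}m(v)w(v)=\sum_{z\in W}w(S_z)\le\frac{\Delta aT}2.
\]
By \eqref{eq:b} and $a=r+d$, this gives $r(\Delta/2+d)<\Delta(r+d)/2$, or $2rd<\Delta d$. Hence $d>0$ and $2r<\Delta=r+2d$. So $2d>r\ge2$, and therefore $d\ge2$.

\paragraph{Second count: $d<2$.}
By \eqref{eq:block}, the quantity $\pi(N(v)\cap D)-w(v)$ is nonnegative for all $v\in F$ and $D\in\cD$. By \eqref{eq:dc}, its sum over all such pairs is at most $a(\Delta T-w(F))$. Keep only the pairs in which $v$ has exactly one neighbor in $D$. Since $\Delta-b\le r/2$ by \eqref{eq:b}, we obtain
\begin{equation}\label{eq:slack}
\sum_{z\in W}\sum_{v\in S_z}\bigl(\pi(z)-w(v)\bigr)\le a(\Delta-b)T\le\frac{arT}2.
\end{equation}

Let $Q_z=\{v\in S_z:w(v)>\pi(z)/2\}$. By Lemma~\ref{lem:pair}, $Q_z$ is a clique in $G[F]$, so its size $k$ is at most $d+1$. By \eqref{eq:m}, each $v\in Q_z$ has $m(v)\ge r+k-1$. Since $k/(r+k-1)$ increases with $k$,
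\begin{equation}\label{eq:clique}
\sum_{v\in Q_z}\frac{w(v)}{m(v)}\le\frac{k}{r+k-1}\,\pi(z)\le\frac{d+1}{a}\,\pi(z).
\end{equation}
For $v\in S_z\setminus Q_z$ we have $w(v)/m(v)\le(\pi(z)-w(v))/r$. Combining this with \eqref{eq:slack} and \eqref{eq:clique} gives
\[
bT<w(F)=\sum_{z\in W}\sum_{v\in S_z}\frac{w(v)}{m(v)}\le(d+1)T+\frac{aT}2.
\]
By \eqref{eq:b} and $a=\Delta-d$, it follows that
\[
\frac\Delta2+d<d+1+\frac{\Delta-d}2,
\]
that is, $d<2$.

The two counts contradict each other. Hence $F$ can be partitioned into $b$ fair sets. These sets, the peeled sets, and $C$ form the coloring required in Theorem~\ref{thm:EF1}. \qed

\section{Proof of Theorem~\ref{thm:EF11}}

Now $w$ is an arbitrary real weight function and $\ell\ge2\Delta$. Call a vertex $v$ a \emph{good} if $w(v)\ge0$, and a \emph{chore} otherwise. Let $A^+$ and $A^-$ be the sets of goods and chores in $A$. We use three facts, all immediate from the definition of $\hi$.
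\begin{itemize}
\item $\hi(A)$ does not decrease when we add a good, delete a chore, or replace a vertex by one of larger weight.
\item $\hi(A)-w(A)$ is nonnegative and depends only on $A^-$.
\item $\hi(A+x)\ge w(A)$ for every $x\notin A$.
\end{itemize}
Let $M(w)$ be the maximum of $\min_i\hi(A_i)$ over all $\ell$-colorings.

\begin{proposition}\label{prop:mixed}
If $T:=M(w)\ge0$, then some $\ell$-coloring satisfies $\lo(A_i)\le T\le\hi(A_i)$ for all $i$.
\end{proposition}

\begin{proof}
Call a tuple $(A_1,\dots,A_\ell)$ of disjoint independent sets \emph{admissible} if it covers all chores and $\hi(A_i)\ge T$ for all $i$. Admissible tuples exist. Call a class $A$ \emph{tight} if $\hi(A)=T$, and \emph{overfull} if $\lo(A)>T$. Every admissible tuple has a tight class, since otherwise adding the uncovered goods greedily would show that $M(w)>T$.

Consider the admissible tuples that have the fewest tight classes and in which $A_1$ is tight. Among these, call a tuple \emph{optimal} if it maximizes $w(A_1)$. Optimal tuples have the following property.
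\begin{quote}
$(*)$ No admissible tuple arises from an optimal one by replacing $A_1$ with a set of larger weight, and replacing some other classes with sets $A$ satisfying $\hi(A)>T$.
\end{quote}
Indeed, such a change creates no new tight position. So either the number of tight classes drops, or the first class stays tight and gains weight.

An overfull class is not tight, and it contains a good because its weight exceeds $T\ge0$. Deleting this good leaves a class of weight more than $T$, and so preserves optimality. Hence there are optimal tuples with no overfull class. Among them, choose one that covers the most vertices, and write $C=A_1$. It suffices to show that this tuple covers $V$.

Suppose that a vertex $u$ is uncovered. It is a good. Since $\ell\ge2\Delta$, we can fix a family $\cB$ of exactly $\Delta$ classes that contain no neighbor of $u$. Adding $u$ to a class $B\in\cB$ preserves optimality and covers one more vertex. So $B+u$ must be overfull, which gives
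\begin{equation}\label{eq:full}
w(B)>T\quad\text{and}\quad w(B+u-x)>T\qquad\text{for all }B\in\cB,\ x\in B.
\end{equation}
As $w(C)\le\hi(C)=T$, we have $C\notin\cB$. The union $F$ of the classes in $\cB$ satisfies
\begin{equation}\label{eq:Fbig}
w(F)>\Delta T\ge\Delta w(C).
\end{equation}
We contradict this by comparing chores and goods separately.

\medskip\noindent\emph{Chores.}
Let $c\in C^-$. Then $c$ has a neighbor in each $B\in\cB$. Otherwise we could move $c$ from $C$ to $B$, and since $\hi(B+c)\ge w(B)>T$, this would contradict $(*)$. As $|\cB|=\Delta$, the vertex $c$ has exactly one neighbor in each class of $\cB$, and no other neighbors. In particular, $c$ is not adjacent to $u$.

Let $x$ be the neighbor of $c$ in a class $B\in\cB$. We establish three properties of $x$. In each case, the replacement described would contradict $(*)$.
\begin{enumerate}
\item \emph{The vertex $x$ is a chore.} Otherwise replace $C$ and $B$ by $C-c$ and $B+u-x+c$, leaving the good $x$ uncovered. By \eqref{eq:full}, $\hi(B+u-x+c)\ge w(B+u-x)>T$.

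\item \emph{The only neighbor of $x$ in $C$ is $c$.} Otherwise $x$ has at most $\Delta-2$ neighbors outside $C$, so it has no neighbor in some $B'\in\cB\setminus\{B\}$. Replace $C$, $B$ and $B'$ by $C-c$, $B-x+c$ and $B'+x$. Here $\hi(B-x+c)\ge w(B-x)>T$, since $x$ is a chore, and $\hi(B'+x)\ge w(B')>T$.

\item \emph{We have $w(x)\le w(c)$.} Otherwise replace $C$ and $B$ by $C-c+x$ and $B-x+c$. The first set is independent by property 2, is heavier than $C$, and has $\hi(C-c+x)\ge\hi(C)$. The second has $\hi(B-x+c)>T$, as before.
\end{enumerate}
So each $c\in C^-$ has $\Delta$ neighbors in $F^-$, each of weight at most $w(c)$, and distinct chores of $C$ have disjoint neighborhoods. All remaining vertices of $F^-$ have negative weight. Therefore
\begin{equation}\label{eq:chores}
w(F^-)\le\Delta w(C^-).
\end{equation}

\noindent\emph{Goods.}
Let $v$ be a good in a class $B\in\cB$. By property 1, $v$ has no neighbor in $C^-$. Suppose that $w(v)>w(N(v)\cap C^+)$, and replace $C$ and $B$ by $(C\setminus N(v))+v$ and $B+u-v$. Only goods become uncovered. The first set has the same chores as $C$ and larger weight. The second has weight more than $T$ by \eqref{eq:full}. This contradicts $(*)$.

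Thus $w(v)\le w(N(v)\cap C^+)$ for all $v\in F^+$, and \eqref{eq:dc} gives $w(F^+)\le\Delta w(C^+)$. Adding \eqref{eq:chores}, we obtain $w(F)\le\Delta w(C)$, contrary to \eqref{eq:Fbig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EF11}]
If $M(w)\ge0$, apply Proposition~\ref{prop:mixed}. Suppose that $M(w)<0$. Let $w+t$ denote the weight function $v\mapsto w(v)+t$, and use subscripts on $\lo$ and $\hi$ to indicate the weight function.

The function $t\mapsto M(w+t)$ is continuous, and it is nonnegative for large $t$. So $M(w+t)=0$ for some $t>0$. Proposition~\ref{prop:mixed}, applied to $w+t$, gives a coloring with $\lo_{w+t}(A_i)\le0$ for all $i$. This coloring satisfies
\[
\hi_{-w}(A_i)=-\lo_w(A_i)\ge-\lo_{w+t}(A_i)\ge0\qquad\text{for all }i.
\]
Hence $M(-w)\ge0$. Proposition~\ref{prop:mixed} now gives a coloring that is EF[1,1] for $-w$, and therefore also for $w$.
\end{proof}

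\section{Sharpness}\label{sec:sharp}

For completeness we recall the known lower bounds. If $\ell\le\Delta$, then $K_{\Delta+1}$ has no $\ell$-coloring at all. So let $\ell>\Delta$.

\paragraph{EF1 can fail for every $\ell<3\Delta/2$.}
This is the example of \cite{MS}, with integer weights; see also \cite{BV,HH}. Put $k=\ell-\Delta$, so that $2k+1\le\Delta$. Take $K_{\Delta,2k+1}$, with weight $3$ on the first side and weight $2$ on the second. Each class lies within one side. Suppose that an $\ell$-coloring is EF1.

There are fewer than $2\ell$ vertices, so some class has at most one vertex and weighs at most $3$. Hence no class contains three vertices of weight $2$. The second side therefore occupies at least $k+1$ classes, and by parity one of them weighs exactly $2$. It follows that no class contains two vertices of weight $3$. So at least $\Delta+k+1>\ell$ classes are needed, a contradiction.

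\paragraph{EF[1,1] can fail for every $\ell<2\Delta$.}
This is the example of \cite{Haviv}. Take $K_{\Delta,\Delta}$, with weight $1$ on one side and $-1$ on the other. Some class $A$ has at least two vertices, and by symmetry we may assume that they are positive. Then $\lo(A)\ge1$, while a class $A'$ containing a negative vertex has $\hi(A')\le0$.

\paragraph{Strong colorability cannot give Theorem~\ref{thm:EF1}.}
The method of \cite{Haviv} sorts the vertices by weight, cuts the list into blocks of size $\ell$, and seeks a coloring that uses distinct colors within each block. Let $G$ be $K_{\Delta,\Delta}$ together with $\ell-\Delta$ isolated vertices. Choose weights so that the first block consists of one side and the isolated vertices. The second block is then the other side. Such a coloring must give distinct colors to all $2\Delta$ vertices of $K_{\Delta,\Delta}$. So the method fails for every $\ell<2\Delta$, while Theorem~\ref{thm:EF1} applies from $\lceil3\Delta/2\rceil$ on.

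\end{document}
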